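# Manifolds in high dimensional random landscapes: typical number of minima and the exact depinning threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fyodorov and Le Doussal bounded the depinning threshold of an elastic manifold in $N\gg1$ dimensions by the force at which the mean number of local minima stops growing exponentially. They left open whether this bound is attained. We prove that it is attained for an elastic line at every disorder strength, for a class of correlators containing the Gaussian and all decaying power laws. It is also attained at strong disorder in internal dimensions $d\le3$, provided the force correlator decays faster than $z^{-d/(4-d)}$, where $z$ is the squared distance. In these cases the quenched and annealed complexities of minima coincide at every force below the threshold. The decay exponent is sharp: for slower decay the threshold lies strictly below the bound at every disorder strength.

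---

An elastic object in a random medium can resist an applied force only while its energy landscape has local minima. The force at which they disappear, the depinning threshold, is rarely known exactly. Counting minima on average gives an upper bound [1,2], but the average may be dominated by rare samples.

We consider the model of [1] at zero mass. A configuration is a field $u(x)\in\mathbb R^N$ on the periodic lattice $\Omega=(\mathbb Z/L\mathbb Z)^d$, with $d\in\{1,2,3\}$ and $n=L^d$ sites. Its energy under a force $f\ge0$ is

$$
\mathcal H[u]=\tfrac12\,u\cdot Du+\sum_xV_x(u(x))-f\sqrt N\sum_xu_1(x),\qquad D=-t\Delta ,\tag{1}
$$

where $\Delta$ is the lattice Laplacian. The $V_x$ are independent centered Gaussian fields with covariance $NB(|u-v|^2/N)$. We write

$$
-2B'(z)=\sigma^2\rho(z),\qquad \rho(z)=\int_0^\infty e^{-\lambda z}\,\nu(d\lambda),
$$

where $\nu$ is a probability measure on $(0,\infty)$ with a finite third moment. If $\rho$ is not integrable, $V_x$ is defined through its increments. Our units are $4B''(0)=1$, so small $t$ means strong disorder. An overbar denotes the disorder average.

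Let $D_k$ be the eigenvalues of $D$ and $\int_k$ the average over the Brillouin zone. Put $I_p(\omega)=\int_k(\omega+D_k)^{-p}$ and $\Lambda(\omega)=\int_k\log(\omega+D_k)$. The Larkin mass $\mu_c$ solves $I_2(\mu_c)=1$. With

$$
G_c=I_1(\mu_c),\qquad \xi_c=\mu_c+G_c,\qquad F=\Lambda(\mu_c)+G_c^2/2,
$$

the massless annealed complexity of minima and the bound found in [1] are

$$
\Sigma=F-\xi_c^2/2-\Lambda(0)>0,\qquad f_c\le f_c^{\rm st}=\sigma\sqrt{2\Sigma}.\tag{2}
$$

Annealed counting for $d=0$ goes back to [3]. The complexities of [1] were proved by Ben Arous, Bourgade and McKenna [4]. Later work on this model concerns the free energy [5], ground state fluctuations [6] and moments of the Hessian determinant [7]. Typical counts are known rigorously for the pure spherical $p$-spin model [8]. For a single confined particle, a recent replica calculation finds them strictly below the mean [9]. To our knowledge, the question that closes [1], whether (2) is an equality, has remained open.

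To answer it we count in a finite window, as in [1,2]. Let $\mathcal N$ be the number of local minima of (1) with $\max_x|u(x)|\le w\sqrt N$. We take

$$
w\ge L^a,\qquad \log w=o(L^d),
$$

where $a=a(d,t,B)$ is a large constant. The center of mass then carries no entropy per site. A window polynomial in $L$ is also the usual choice for defining the critical force [10]. As in [1], $N\to\infty$ comes first. A statement holds *typically* if, for every large enough $L$, its probability tends to one as $N\to\infty$. The threshold $f_c$ is the least force above which typically $\mathcal N=0$.

Define $\varphi=f^2/2\sigma^2$, $\gamma_d=d/(4-d)$, and

$$
\kappa(z)=4B''(z),\quad r(z)=\frac1z\int_0^z\kappa=\frac{2\sigma^2(1-\rho)}z,\quad b=\frac{2\kappa}{1+\kappa},\quad q=\frac{2\rho}{1+\rho}.
$$

**Theorem 1.** *Assume one of the following.*

*(a) $d=1$, $t>0$ is arbitrary, and $r(z)\ge\max\{\rho(z),b(z)\}$ for all $z$.*

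*(b) $d\le3$, $\int_1^\infty z^{\gamma_d-1}\rho(z)\,dz<\infty$, and $t$ is below a constant $t_*(d,B)>0$.*

*Then for every $f<f_c^{\rm st}$ and $\delta>0$, typically*

$$
\Big|\frac{\log\mathcal N}{NL^d}-(\Sigma-\varphi)\Big|\le\delta .
$$

*For $f>f_c^{\rm st}$, typically $\mathcal N=0$. In particular $f_c=f_c^{\rm st}$.*

**Theorem 2.** *Let $d\le3$ and $t>0$, and assume $\limsup_{z\to\infty}z^{\gamma_d}\rho(z)=\infty$. For every $f_0>0$ there is $c>0$ such that, for each $f\ge f_0$, typically $\mathcal N\le e^{NL^d(\Sigma-\varphi-c)}$. In particular $f_c<f_c^{\rm st}$.*

Condition (a) holds whenever $1/\rho$ and $1/\kappa^2$ are convex. Indeed, the tangent bound $1/\rho\ge1+z/2\sigma^2$ is the inequality $\rho\le r$. The chord bound gives $r(z)\ge\int_0^1[1+s(\kappa(z)^{-2}-1)]^{-1/2}ds=b(z)$. So (a) covers $B\propto e^{-z/z_0}$ and $B\propto(1+z/z_0)^{-\alpha}$ for every $\alpha>0$. For these correlators the critical force of the line is

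$$
f_c^2=2\sigma^2\Big(k-\tfrac54\tanh\tfrac k2-\tfrac14\tanh^3\tfrac k2\Big),\qquad 4t^2=\frac{\cosh k}{\sinh^3k}.
$$

At weak disorder this becomes $f_c^2\simeq\frac34\sigma^2(2t)^{-2/3}$.

For $d=1,2$, the integral in (b) is finite for every bounded $B$. For $d=3$ and $B\propto(1+z/z_0)^{-\alpha}$, the bound (2) is exact at strong disorder if $\alpha>2$, and never exact if $\alpha<2$.

Below, $C$ and $c$ are positive constants independent of $N$ and $L$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ at fixed $L$ unless another limit is indicated. We write $P_S$ for the centered Gaussian density with variance $S$ in each coordinate.

**Mean number of minima.** At a fixed configuration the gradient is independent of the Hessian. The Hessian is distributed as $\mathcal K=D+\mathrm{diag}(W_x+\zeta_x)$. Here the $\zeta_x$ are independent Gaussians of variance $1/N$, and the $W_x$ are independent GOE matrices with entry variances $(1+\delta_{ij})/N$. Brackets $\langle\cdot\rangle$ denote the GOE average.

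Let $F^L$ and $\xi_c^L$ be defined with lattice sums in place of $\int_k$, and let $\Lambda_L=n^{-1}\sum_{k\ne0}\log D_k$. As $L\to\infty$ these tend to $F$, $\xi_c$ and $\Lambda(0)$. We use two known results.

(R1) For fixed $L$ and small $\mu>0$, by [4],

$$
\frac1{Nn}\log\overline{\det(\mathcal K+\mu)\mathbf 1_{\mathcal K+\mu\ge0}}\to F^L-\tfrac12(\xi_c^L-\mu)^2 .
$$

(R2) Let $K=D+\xi+\mathrm{diag}(W_x)$ with $\xi>\xi_c^L$. In probability, its lowest eigenvalue tends to $\xi-\xi_c^L$, and $N^{-1}\mathrm{Tr}(\log K)_{xx}$ tends to a limit that is independent of $x$ and at least $F^L$. This is strong convergence of GOE matrices [11], applied to the limiting spectrum identified in [1,4].

We also use the Kac–Rice formula and the standard Gaussian inequalities of Dudley and Borell [12].

In the Kac–Rice formula, the zero mode of $D$ produces the factor $e^{-Nn\varphi}$ and the other modes are Gaussian integrals. Thus

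$$
\overline{\mathcal N}\le(C\sqrt n\,w)^N e^{-Nn(\Lambda_L+\varphi)}\;\overline{\det\mathcal K\,\mathbf 1_{\mathcal K\ge0}}.\tag{3}
$$

The last factor increases when $\mu$ is added to $\mathcal K$. Hence (R1) and Markov's inequality give the upper bounds in Theorem 1.

**Pairs of equilibria.** For the lower bound fix a small $\eta>0$ such that

$$
\varphi<\Sigma_\eta:=F-\eta-\xi^2/2-\Lambda(0),\qquad \xi:=\xi_c+2\eta .
$$

By monotonicity we may take $w=L^a$. Set $\epsilon=L^{-5}$, $s_0=2\epsilon^2$, $\sigma_\epsilon^2=\sigma^2+\epsilon^2$ and $\varphi_\epsilon=f^2/2\sigma_\epsilon^2$.

Write $u=(u_1,u_\perp)$. Let $\mathcal U$ be the set of configurations with

$$
0\le u_1(x)\le1,\qquad \Big|n^{-1}\sum_xu_\perp(x)\Big|\le\tfrac w2\sqrt N,\qquad \|Du_\perp\|\le2\sigma\sqrt{nN}.
$$

The first condition costs nothing at exponential order. It forces every site to carry the same load. Call $u$ *good* if

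1. $\tau_x(u):=N^{-1}\mathrm{Tr}\nabla^2V_x(u(x))\in[\xi,\xi+1/N]$ for all $x$;
2. $\nabla^2\mathcal H\ge\eta$ and $\log\det\nabla^2\mathcal H\ge Nn(F-\eta)$;
3. $\|\nabla\mathcal H\|\le2\epsilon\sqrt{nN}$.

We study the smoothed count

$$
Z=\int_{\mathcal U}du\;\mathbf 1_{u\ \rm good}\,P_{\epsilon^2}(\nabla\mathcal H[u]).
$$

Let $Z_0\ge Z$ be the same integral with only condition 1 imposed. Given condition 1, condition 2 holds with probability $1-o(1)$ by (R2). Under the weight $P_{\epsilon^2}$, the gradient is Gaussian with variance at most $\epsilon^2$ and mean of norm at most $C\epsilon^2\sqrt{nN}$. So condition 3 also holds with probability $1-o(1)$. Integrating as in (3),

$$
\overline Z=(1+o(1))\overline{Z_0},\qquad
\frac{\log\overline{Z_0}}N\ge-n\Big(\frac{\xi^2}2+\varphi_\epsilon+\Lambda_L\Big)+\log w-C\log L .\tag{4}
$$

The central estimate is the following.

**Proposition 1.** *Under (a) or (b), for large $L$ and then large $N$,*

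$$
\overline{Z^2}\le e^{N/L^6}\,\overline Z^{\,2}.
$$

The difficulty is that two equilibria can be close on one part of the lattice and far apart on the rest. Every profile of distances has to be controlled, with no loss per site. Section 1 of the Supplementary Material reduces Proposition 1 to an integral over such profiles. Section 2 bounds this integral for the line by a contour deformation, and Section 3 bounds it at strong disorder.

**Typical landscapes.** We now deduce Theorem 1. Combining a second moment bound with concentration is an idea of Frieze [13].

By the Paley–Zygmund inequality, the event $\mathcal A=\{Z\ge\overline Z/2\}$ has probability at least $\frac14e^{-N/L^6}$. Borell's isoperimetric inequality then shows that typically $V=V'+v$, where $V'\in\mathcal A$ and $v$ has Cameron–Martin norm at most $2L^{-3}\sqrt N$.

Directional derivatives of $V$ of orders one, two and three have variances $\sigma^2$, $3/N$ and $C/N^2$. Hence, everywhere,

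$$
\|\nabla v\|\le CL^{-3}\sqrt N,\qquad\|\nabla^2v\|\le CL^{-3},\qquad\|\nabla^3v\|\le CL^{-3}/\sqrt N .
$$

By Dudley's bound, typically $\|\nabla^3V_x\|\le C\sqrt{(\log w)/N}\le L/\sqrt N$ throughout the window.

Let $\mathcal H'$ be the energy built from $V'$. The area formula and condition 2 give

$$
e^{Nn(F-\eta)}Z(V')\le\int dh\,P_{\epsilon^2}(h)\,\#\{u\in\mathcal U\text{ good for }V':\nabla\mathcal H'[u]=h\}.
$$

By (4), for some $h$ there are at least $e^{Nn(\Sigma_\eta-\varphi-\eta)}$ such points.

On the ball of radius $R_0=\eta\sqrt N/8L$ around each of them, both $\nabla^2\mathcal H'$ and $\nabla^2\mathcal H$ are at least $\eta/2$. The points are therefore at distance at least $R_0$ from each other. At each point $\|\nabla\mathcal H\|\le CL^{-3}\sqrt N$, so $\mathcal H$ has a local minimum within distance $CL^{-3}\sqrt N/\eta<R_0/2$. These minima are distinct and lie in the window. Letting $\eta\to0$ proves Theorem 1. ∎

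The same argument tolerates an added term $\frac\mu2\|u\|^2$ with $\mu\le L^{-a-5}$. Together with (R1), it shows that at $f=0$ the typical complexity of all minima of the confined model, with no window, tends to $\Sigma$ when $\mu\le L^{-a-5}$ and $\log(1/\mu)=o(L^d)$.

**Slowly decaying correlations.** Theorem 2, proved in Section 4, rests on a competition familiar from Derrida's generalized random energy model [14]. Configurations resolved at squared distance $z$ have entropy of order $z^{-\gamma_d}$ per degree of freedom. The minima that dominate the mean require the part of the disorder with range beyond $z$ to carry its share of the load. This costs of order $\rho(z)$. If the cost exceeds the entropy, a typical sample has no such configuration.

The proof needs only one large scale $z$ with $\nu((0,1/z])\ge Cz^{-\gamma_d}$. It therefore also applies to an equal mixture of two exponentials in $\rho$ with sufficiently different ranges. Some condition on the shape of $B$ is thus necessary in (a).

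We have not treated weak disorder with fast decay in $d=2,3$, the typical number of saddles, or the limit $L\to\infty$ at fixed $N$. As in [1], the threshold concerns the existence of stable equilibria, not whether a given dynamics reaches them.

---

# Supplementary Material

## 1. The second moment

For $y,g\in\mathbb R^N$ put $z=|y|^2/N$. For $S,b>0$ define

$$
\psi_{S,b}(y,g)=\sqrt{\frac N{2\pi b}}\int d\alpha\;e^{N(\alpha\xi-\alpha^2/2b)}P_S(g-\alpha y).
$$

This is $e^{Nb\xi^2/2}$ times the density at $g$ of a Gaussian vector with mean $b\xi y$ and covariance $S+b\,yy^T/N$. From the definition,

$$
\psi_{S,b}\le(b'/b)^{1/2}(S'/S)^{N/2}\,\psi_{S',b'}\qquad(S\le S',\ b\le b').\tag{5}
$$

The vector $Wy$ has covariance $z+yy^T/N$. Therefore, for a constant $r>0$,

$$
\psi_{rz+s_0,\,r}(y,g)=e^{Nr\xi^2/2}\big\langle P_{s_0}\big(g-(r\xi+\sqrt r\,W)y\big)\big\rangle .\tag{6}
$$

Fix a site $o$ and let $\Omega'=\Omega\setminus\{o\}$. For a field $y(x)$ put $z_x=|y(x)|^2/N$, and define

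$$
\mathcal I=\sup_{z_o\le R^2}\int_{z_x\le R^2}\prod_{x\in\Omega'}dy(x)\;e^{N\varphi q(z_x)}\,\psi_{z_xr(z_x)+s_0,\;b(z_x)}\big(y(x),-Dy(x)\big).
$$

**Proposition 2.** *Under (a) or (b), if $R$ is a fixed power of $L$ and $L$ is large, then*

$$
\limsup_{N\to\infty}N^{-1}\log\mathcal I\le-n\Lambda_L+C\log L .
$$

*Proof of Proposition 1 from Proposition 2.* We bound $\overline{Z_0^2}$, an integral over pairs $u,u'\in\mathcal U$. Let $y=u-u'$.

Smoothing by $P_{\epsilon^2}$ amounts to adding independent noises of variance $\epsilon^2$ to the two gradients. Call the noisy gradients of $V_x$ at the two points $g$ and $g'$. They must equal $f\sqrt Ne_1-Du(x)$ and $f\sqrt Ne_1-Du'(x)$. Differentiating the covariance of $V_x$ gives

$$
\overline{g\,g'^T}=\sigma^2\rho-\kappa\frac{yy^T}N,\qquad
\overline{\tau\tau'}=\frac\kappa N,\qquad
\overline{\tau'g}=-\overline{\tau g'}=\frac{\kappa y}N .\tag{7}
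$$

In the last two formulas $\kappa$ has an $O(1/N)$ correction. These corrections change the logarithms of the densities below by $O(1)$, because $z$ is bounded and $\epsilon$ is fixed. Since $\kappa=-2\sigma^2\rho'$ is decreasing,

$$
z\kappa(z)\le4\sigma^2\rho(z/2).\tag{8}
$$

Under (a) or (b), $\rho$ decays at least as a power. Choose $z_*$, a power of $L$, with $n\rho(z_*/2)\le L^{-7}$.

*Far pairs.* Suppose $z_x\ge z_*$ for all $x$. By (7) and (8), the cross-covariance of $(g,\sqrt N\tau)$ and $(g',\sqrt N\tau')$ has norm at most $C\rho(z_*/2)$. The values required of these vectors have total squared norm at most $CnN$. So their joint density is at most $e^{CN/L^7}$ times the product of the marginals. Far pairs contribute at most $e^{CN/L^7}\overline{Z_0}^{\,2}$.

*Near pairs.* Otherwise some $z_x<z_*$. We have $\|Dy\|\le C\sqrt{nN}$, and $D$ has spectral gap at least $cL^{-2}$. Hence all $z_x\le R^2$, where $R$ is a power of $L$ that does not depend on $a$.

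Of condition 1 keep only the constraint on $\tau_+=(\tau+\tau')/2$. By (7), $g+g'$ is independent of $(g-g',\tau_+)$, and $\tau_+$ has variance $(1+\kappa)/2N$. Given $\tau_+=\xi$, the vector $g-g'$ has mean $b\xi y$ and covariance $zr+s_0+b\,yy^T/N$. Since $1/(1+\kappa)=1-b/2$, these variables contribute

$$
O(1)\,e^{-N\xi^2}\psi_{zr+s_0,\,b}(y,-Dy)
$$

at each site.

The density of $g+g'$ is at most $O(1)P_S$ with $S=2(\sigma_\epsilon^2+\sigma^2\rho)$. Its first coordinate equals $2f\sqrt N+O(1)$. This gives a factor at most

$$
e^{-2N\varphi_\epsilon/(1+\rho)+o(N)}\le e^{-2N\varphi_\epsilon+N\varphi q+o(N)}
$$

per site. Integrating over $u_\perp+u'_\perp$ gives at most $(C\sqrt n\,w)^Ne^{-Nn\Lambda_L}$. The Jacobians of $(u,u')\mapsto(u+u',y)$ and $(g,g')\mapsto(g+g',g-g')$ cancel. The weight and the volume at the site $o$ are at most $L^{CN}$.

By Proposition 2, near pairs contribute at most

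$$
\exp N\big[-n(\xi^2+2\varphi_\epsilon+2\Lambda_L)+\log w+C\log L\big].
$$

By (4), the exponent of $\overline{Z_0}^{\,2}$ contains $2\log w$ in place of $\log w$. So near pairs are negligible when $a$ is large. ∎

Both proofs of Proposition 2 use the following bound. Let $K$ be a deterministic symmetric matrix plus independent GOE blocks, on at most $n$ sites. Put $\delta=\epsilon/(R\sqrt n)$. Then, uniformly in the vector $j$,

$$
\int_{z_x\le R^2}dy\,\langle P_{s_0}(Ky+j)\rangle\le e^{N/4}\big\langle|\det(K-i\delta)|^{-1}\big\rangle\le e^{N/4+O(1)-\langle\log|\det(K-i\delta)|\rangle}.\tag{9}
$$

For the first inequality, insert $e^{N/4-\delta^2\|y\|^2/2s_0}\ge1$ and integrate over all $y$. The second is Gaussian concentration. Indeed, $\mathrm{Tr}\log(K+\zeta)$ is Lipschitz in the underlying standard Gaussians, with constant $\sqrt{2n}/|\mathrm{Im}\,\zeta|$.

## 2. The elastic line

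Here $\Omega'$ is a path, and $D_{\Omega'}$ denotes the restriction of $D$ to it. We have $\Lambda(0)=\log t$ and $n\Lambda_L=(L-1)\log t+2\log L$.

**Lemma.** *For arbitrary $r_x\in(0,1]$, let $K=D_{\Omega'}+\mathrm{diag}(r_x\xi+\sqrt{r_x}\,W_x)$. For every $\delta>0$,*

$$
\liminf_{N\to\infty}\frac{\langle\log|\det(K-i\delta)|\rangle}N\ge\sum_{x\in\Omega'}\Big[\log t+\frac{r_x\xi_c^2}2+\frac{2r_x}{1+r_x}\Sigma\Big].
$$

*Proof of Proposition 2 under (a).* Round $r(z_x)$ up to the nearest integer power $r_x$ of $1+1/L$. The number of patterns $(r_x)$ does not depend on $N$.

Since $b\le r\le r_x$, (5) replaces the weight at $x$ by $\psi_{r_xz_x+s_0,\,r_x}$, at a total cost $O(1)e^{N/2}$. Since $\rho\le r_x$, we have $q\le2r_x/(1+r_x)$. Apply (6), (9) and the Lemma. Each site contributes to $N^{-1}\log\mathcal I$ at most

$$
-\log t+\frac{2r_x}{1+r_x}\Big(\varphi+\frac{\xi^2-\xi_c^2}2-\Sigma\Big)\le-\log t .\qquad∎
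$$

We prove the Lemma in four steps. The integral representation in Step 2 is the usual one for orbital models [15]. What we need beyond it is a single contour that works for all profiles $(r_x)$.

**Step 1: reduction to an average.** For $\mathrm{Im}\,\zeta<0$ put

$$
X(\zeta)=\mathrm{Tr}\log(K+\zeta),\qquad h_N(\zeta)=\big\langle e^{-(X-\langle X\rangle)/2}\big\rangle .
$$

By the Lipschitz bound above, the analytic functions $h_N$ are locally bounded. They tend to 1 as $\mathrm{Im}\,\zeta\to-\infty$, uniformly in $N$. By Montel's theorem, any subsequence has a further subsequence converging to some $h\not\equiv0$.

Choose $0<\delta'\le\delta$ with $h(-i\delta')\ne0$, and set $\zeta=-i\delta'$. Along this subsequence,

$$
\langle\log|\det(K-i\delta)|\rangle\ge\mathrm{Re}\langle X(\zeta)\rangle=-2\log\big|\langle e^{-X(\zeta)/2}\rangle\big|+O(1).
$$

It remains to bound $|\langle e^{-X/2}\rangle|$ from above.

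**Step 2: the contour.** Write $e^{-X/2}$ as a Gaussian integral over vectors $\Phi_x\in e^{i\pi/4}\mathbb R^N$, and put $G_x=\Phi_x\cdot\Phi_x/N$. Averaging over the $W_x$ and over the directions of the $\Phi_x$ gives

$$
\langle e^{-X/2}\rangle=\int\prod_x\frac{(N/2)^{N/2}}{(N/2-1)!}\,G_x^{N/2-1}dG_x\;e^{-\frac N2[(2t+r_x\xi+\zeta)G_x-r_xG_x^2/2]}\prod_{\rm bonds}J_N(t^2G_xG_{x+1}).\tag{10}
$$

Each $G_x$ runs over $i\mathbb R_+$. The entire function $J_N(s)$ is the mean of $e^{N\sqrt s\,e\cdot e'}$ over unit vectors $e,e'$.

We first rotate all contours together to $e^{i\pi/4}\mathbb R_+$. We then pass through the contours

$$
\mathcal C_p=[0,p]\cup\big(p+(1+i)\mathbb R_+\big),\qquad 0\le p\le G_c .
$$

To justify this, note that any two points $G,G'$ of one of these contours satisfy $\mathrm{Re}(\sqrt G-\sqrt{G'})^2\ge0$. On $\mathcal C_p$ this holds because $\arg d\sqrt G\in[0,\pi/4]$. Hence $|J_N(t^2GG')|\le e^{Nt\,\mathrm{Re}(G+G')/2}$, and the bond factors are absorbed by the terms $2tG_x$.

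The remaining factors decay like $e^{-cN\,\mathrm{Im}G_x}$, uniformly during the deformation, with $c>0$ independent of $N$. On $\mathcal C_p$ this uses $\xi>p$. So we may integrate every $G_x$ over $\mathcal C=\mathcal C_{G_c}$, and the tails are negligible.

**Step 3: decoupling the sites.** The Bessel function $J_N$ has only negative zeros, and $J_N(s)=\prod_i(1+a_is)$ with $\sum_ia_i=N/2$. So the functions $N^{-1}\log J_N$ are locally bounded off the negative axis. For $\mathrm{Re}\,s\ge0$ they are bounded by $|s|/2$.

Laplace's method for $s>0$ and Vitali's theorem now give $N^{-1}\log J_N\to\beta$, uniformly on bounded subsets of $\{\mathrm{Re}\,s\ge0\}$, where

$$
\beta(0)=0,\qquad 4s\beta'(s)=\sqrt{1+4s}-1 .
$$

For $G,G'\in\mathcal C$, integrating along $\mathcal C$,

$$
\beta(t^2G^2)+\beta(t^2G'^2)-2\beta(t^2GG')=\int_G^{G'}\!\!\int_G^{G'}\frac{t^2\,dG_1\,dG_2}{2\sqrt{1+4t^2G_1G_2}} .
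$$

The integrand has argument in $[-\pi/4,\pi/2]$, so the left side has nonnegative real part. Taking $G'=0$ gives $\mathrm{Re}\,\beta(t^2G^2)\ge0$, which handles the two end sites.

Define

$$
\Gamma(G)=-1-\log(tG)+2tG-2\beta(t^2G^2),\qquad
U_r(G)=\mathrm{Re}\Big[\Gamma(G)-\frac r2(\xi_c-G)^2\Big].
$$

On $\mathcal C$ we have $\mathrm{Re}(\zeta G)\ge0$ and $\mathrm{Re}[(\xi-\xi_c)G]\ge0$. The Laplace upper bound for (10) therefore gives

$$
\liminf_N\Big(-\frac2N\log|\langle e^{-X/2}\rangle|\Big)\ge\sum_x\Big[\log t+\frac{r_x\xi_c^2}2+m(r_x)\Big],\qquad m(r):=\inf_{\mathcal C}U_r .
$$

**Step 4: the one-site inequality.** We show that

$$
m(0)\ge0,\qquad m(1/3)\ge2\Sigma/3,\qquad m(1)\ge\Sigma .
$$

As an infimum of affine functions, $m$ is concave. These three bounds then imply

$$
m(r)\ge\Sigma\min\Big\{2r,\frac{1+r}2\Big\}\ge\frac{2r}{1+r}\Sigma ,
$$

which proves the Lemma.

We have $\Gamma(+\infty)=0$ and $\Gamma'=-\omega$, where $\omega(G)=\sqrt{4t^2+G^{-2}}-2t$ is the inverse function of $I_1$. Hence

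$$
\Gamma(G)=\int_0^{1/G}\frac{dp}{2t+\sqrt{4t^2+p^2}} .\tag{11}
$$

For real $G>0$ this equals $\max_{\omega\ge0}[k(\omega)-\omega G]$, where

$$
k(\omega)=\Lambda(\omega)-\Lambda(0)=2\,\mathrm{arsinh}\sqrt{\omega/4t}.
$$

In particular $U_1(G_c)=\Sigma$.

On the segment $(0,G_c]$ we have $U_1'=\xi_c-G-\omega(G)\le0$, because $\xi_c=\min_\omega[\omega+I_1(\omega)]$. So $U_r\ge U_1\ge\Sigma$ there.

On the ray write $G=G_c+(1+i)s$ with $s\ge0$. Then

$$
U_r=\mathrm{Re}\,\Gamma(G)+r\mu_c(s-\mu_c/2).
$$

*The case $r=1$.* Put $p=1/G$ and $Y=4t^2+p^2$. Then

$$
\big(\mathrm{Re}[(1+i)\sqrt Y]\big)^2=|Y|-\mathrm{Im}\,Y\le4t^2+(\mathrm{Re}\,p-\mathrm{Im}\,p)^2\le4t^2+G_c^{-2}.
$$

The last step uses $\mathrm{Re}\,p-\mathrm{Im}\,p=(G_c+2s)/[(G_c+s)^2+s^2]\le1/G_c$. So $dU_1/ds=\mu_c-\mathrm{Re}[(1+i)\omega(G)]\ge0$, and $m(1)\ge\Sigma$.

*The case $r=0$.* The integrand in (11) has nonnegative imaginary part in the fourth quadrant. Hence $\mathrm{Re}\,\Gamma$ increases as $p$ moves vertically down from the real axis. Since $\mathrm{Re}(1/G)\ge1/(G_c+2s)$,

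$$
\mathrm{Re}\,\Gamma(G)\ge\Gamma(G_c+2s)\ge0 .
$$

*The case $r=1/3$.* Use the previous display and $\Gamma(G_c+2s)\ge k(\mu_c/6)-\mu_c(G_c+2s)/6$. The terms in $s$ cancel in $U_{1/3}$. Write $k_c=k(\mu_c)$. Then

$$
\mu_cG_c=\tanh\frac{k_c}2,\qquad \mu_c^2=\mu_c^2I_2(\mu_c)=\tanh^2\frac{k_c}2\,\coth k_c\ge\frac12\tanh\frac{k_c}2 .
$$

Since $\Sigma=k_c-\mu_cG_c-\mu_c^2/2$, we obtain

$$
U_{1/3}-\frac23\Sigma\ge2\,\mathrm{arsinh}\frac{\sinh(k_c/2)}{\sqrt6}+\frac7{12}\tanh\frac{k_c}2-\frac23k_c .
$$

The right side vanishes at $k_c=0$. With $H=1+5/\cosh^2(k_c/2)$, its derivative in $k_c$ is

$$
H^{-1/2}+\frac{7H}{120}-\frac{29}{40}\ge3\Big(\frac7{480}\Big)^{1/3}-\frac{29}{40}>0,
$$

by the arithmetic–geometric mean inequality. ∎

## 3. Strong disorder

We prove Proposition 2 under (b). In this section the constants are independent of $t$, except in terms of the form $C\log L$. We have $\xi\le3$, since $\xi_c\le1+I_1(1)\le2$. As $t\to0$, $\mu_c\to1$ and $\Sigma_\eta=\log(1/t)+O(1)$.

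Split $\Omega'$ into $A=\{x:z_x\le1/t\}$ and its complement $Q$. For $x\in Q$, let $\hat z_x$ be the least number $2^j/t$ that is at least $z_x$, and put $\rho_x=\rho(\hat z_x/4)$. The number of patterns $(A,\hat z)$ does not depend on $N$, so we fix one. Let $\partial Q$ be the set of sites of $Q$ with a neighbor outside $Q$. Subscripts $A$ and $Q$ on matrices denote principal submatrices.

**Sites in $A$.** The function $\log(1/r)/(1-q)$ is bounded near $z=0$ and is asymptotic to $\log z$ at infinity. So for small $t$ and $z\le1/t$,

$$
\varphi q+\tfrac12\log(1/r)\le\Sigma_\eta .
$$

By (5), the weight at $x\in A$ is at most $O(1)e^{N\Sigma_\eta}\psi_{z_x+s_0,1}$.

Apply (6) and (9) to $K_A$, with $K$ as in (R2). When $K>0$, concavity of the logarithm gives

$$
\log|\det(K_A-i\delta)|\ge\log\det K_A\ge\sum_{x\in A}\mathrm{Tr}(\log K)_{xx}.
$$

By (R2), the right side is typically at least $N|A|(F-\eta/2)$. The left side is always at least $Nn\log\delta$. For large $L$, the weights on $A$ therefore integrate over $y_A$ to at most $e^{-N|A|\Lambda_L+N}$, uniformly in the other variables.

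**Sites in $Q$.** Performing the integral that defines $\psi$ gives

$$
\psi_{S,b}(y,g)\le P_S(g)\exp\big(Nb\xi^2+bz|g|^2/S^2\big).
$$

By (8), the quantities $b$, $bz$, $q$ and $|S-2\sigma_\epsilon^2|$ are all at most $C\rho_x$. The weight at $x$ is therefore at most $e^{CN(1+\varphi)\rho_x}P_{S_x}(Dy(x))$, where $S_x\ge\sigma^2$ depends only on the pattern.

To replace $Dy$ by $D_Qy_Q$ we use, for $\theta>0$,

$$
P_S(g)\le(1+\theta)^{N/2}e^{|j|^2/2\theta S}P_{(1+\theta)S}(g+j).
$$

Neighbors in $A$ produce $|j|\le2d\sqrt{tN}$. With $\theta=\sqrt t$, the cost is $e^{CN\sqrt t}$ per site of $\partial Q$. At the neighbors of $o$ we take $\theta=R^2$, at a cost $L^{CN}$. The variances only increase.

The $Q$ weights no longer depend on $y_A$. Their remaining integral is at most $(\det D_Q)^{-N}e^{-N\mathcal J}$. Here $e^{-N\mathcal J}$ is the probability that $z_x\le\hat z_x$ throughout $Q$, when $y_Q$ is $D_Q^{-1}$ applied to independent Gaussian noises of variance at least $\sigma^2$.

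Up to $C\log L$, the contribution of the pattern to $N^{-1}\log\mathcal I$ is thus at most

$$
-|A|\Lambda_L-\log\det D_Q-\mathcal J+C\sqrt t\,|\partial Q|+C\log(1/t)\sum_{x\in Q}\rho_x .\tag{12}
$$

We now prove the two estimates

$$
\log\det D_Q\ge|Q|\Lambda_L+c|\partial Q|-C\log L,\tag{13}
$$

$$
\sum_{x\in Q}\rho_x\le Ct^{\gamma_d}\big(\mathcal J+|\partial Q|\big).\tag{14}
$$

For small $t$ they bound (12) by $-n\Lambda_L+C\log L$, which proves Proposition 2.

**Proof of (13).** Summing along paths to $o$ gives $D_Q\ge t/(dLn)$. With $\omega=t/(dLn^2)$ we therefore have $\log\det D_Q\ge\log\det(D_Q+\omega)-1$.

Write $D+\omega=(2dt+\omega)(1-T)$, where $T$ has nonnegative entries, and expand the logarithm in closed walks. Restricting to $Q$ removes walks, which increases the logarithm. Among those removed is a walk of length two from each site of $\partial Q$. So

$$
\log\det(D_Q+\omega)\ge\sum_{x\in Q}[\log(D+\omega)]_{xx}+\frac{|\partial Q|}{2(2d+1)^2}.
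$$

By translation invariance, each term of the sum is at least $\Lambda_L+n^{-1}\log\omega$. This gives (13).

**Proof of (14).** Let $M(z)$ be the number of $x\in Q$ with $\hat z_x\le z$. Put $\ell=\lceil C_0(1+t^2z)^{1/(4-d)}\rceil$ with $C_0$ large. Distances are measured in the sup norm.

At most $C\ell^d|\partial Q|$ of these sites lie within distance $\ell+1$ of $\Omega\setminus Q$. Among the others choose a maximal $(2\ell+2)$-separated set $E$. Then

$$
M(z)\le C\ell^d(|\partial Q|+|E|).
$$

For $x\in E$ take a smooth bump $\chi_x$ of radius $\ell$ with $\chi_x(x)=1$. The functions $D_Q\chi_x$ have disjoint supports and squared norms at most $Ct^2\ell^{d-4}$. For any vector $\alpha$ supported on $E$,

$$
\|\alpha\|^2=(D_Q^{-1}\alpha)\cdot D_Q\sum_x\alpha_x\chi_x\le Ct\,\ell^{(d-4)/2}\,\|D_Q^{-1}\alpha\|\,\|\alpha\| .
$$

Hence each coordinate of $y$, restricted to $E$, has covariance at least $c\ell^{4-d}/t^2\ge e^3z$.

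The joint density of $y$ on $E$ is then at most $(2\pi e^3z)^{-N|E|/2}$. The allowed volume is at most $(2\pi ez)^{N|E|/2}$. So $\mathcal J\ge|E|$, and

$$
M(z)\le C(1+t^2z)^{\gamma_d}(\mathcal J+|\partial Q|).
$$

For $z=2^j/t$ we have $1+t^2z\le2tz$. Summing over these values of $z$,

$$
\sum_{x\in Q}\rho_x\le Ct^{\gamma_d}(\mathcal J+|\partial Q|)\sum_zz^{\gamma_d}\rho(z/4).
$$

The last sum is bounded by the integrability assumption in (b). ∎

## 4. Slowly decaying correlations

We prove Theorem 2. Fix a large $\ell$, independent of $L$, to be chosen below.

**A net of coarse configurations.** In the Kac–Rice integral behind (3), the nonzero modes $u_k\in\mathbb R^{N-1}$ of $u_\perp$ are independent Gaussians of variance $\sigma^2/D_k^2$. Since $d<4$,

$$
\sum_{k\ne0}\min(1,\ell^{-4}D_k^{-2})\le Cn\ell^{-d}.
$$

By the exponential Markov inequality, the minima that violate

$$
\sum_{k\ne0}\min(D_k,\ell^{-2})^2|u_k|^2\le C_1Nn\ell^{-d}\tag{15}
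$$

have mean number at most $e^{-Nn\ell^{-d}}$ times the right side of (3), if $C_1$ is large.

Put $\mathcal R^2=C_1Nn\ell^{4-d}$. Under (15), the modes with $D_k>\ell^{-2}$ have total norm at most $\mathcal R$. The other nonzero modes lie in an ellipsoid with semi-axes $\mathcal R/(\ell^2D_k)\ge\mathcal R$. By a volume bound, this ellipsoid is covered by

$$
\prod_{0<D_k\le\ell^{-2}}\Big(\frac3{\ell^2D_k}\Big)^N\le e^{CNn\ell^{-d}}
$$

balls of radius $\mathcal R$. The zero mode needs at most $(3w)^N$ such balls.

For large $L$ there is thus a deterministic net of at most $e^{C_2Nn\ell^{-d}}$ points with the following property. Each $u_\perp$ in the window that satisfies (15) has a net point $\hat u$ with

$$
\|u_\perp-\hat u\|^2\le Nnz,\qquad z:=3C_1\ell^{4-d}.\tag{16}
$$

**The load carried by the long-range disorder.** Decompose $V=V^<+V^>$ into independent fields, corresponding to the parts $\lambda\le1/z$ and $\lambda>1/z$ of $\nu$. Put $p=\nu((0,1/z])$.

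The hypothesis implies that $z^{\gamma_d}p$ is unbounded as $z\to\infty$, since a bound on it would give $\rho(z)\le Cz^{-\gamma_d}$. We can therefore choose $\ell$ such that

$$
\vartheta:=\frac{pf_0^2}{8e^2\sigma^2}\ge(C_2+1)\ell^{-d}.
$$

Define

$$
T(u_1,\hat u)=\sum_x\partial_1V_x^<\big(u_1(x),\hat u(x)\big),\qquad T_0=\frac{n\sqrt N\,pf_0}{2e}.
$$

The variance of $T$ is $n\sigma^2p$, and $T_0^2/(2n\sigma^2p)=Nn\vartheta$. For fixed $\hat u$, Dudley's bound shows that the supremum of $T$ over $u_1\in[-w\sqrt N,w\sqrt N]^n$ has mean $O(1)$.

Borell's inequality and a union bound over the net now show that typically $T\le T_0$ for all such $u_1$ and all $\hat u$. Typically also $|\partial_1^2V_x|\le\sqrt N$ throughout the window. It is therefore enough to count the minima that satisfy (15), $T(u_1,\hat u)\le T_0$, and this bound on $\partial_1^2V_x$.

**The restricted mean.** Let $\mathcal K_\perp$ be the Hessian with coordinate 1 deleted at every site. For the minima being counted, Fischer's inequality gives

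$$
\det\mathcal K\,\mathbf 1_{\mathcal K\ge0}\le N^n\det\mathcal K_\perp\,\mathbf 1_{\mathcal K_\perp\ge0}.
$$

Up to a rescaling by $1+O(1/N)$, the matrix $\mathcal K_\perp$ is the Hessian in dimension $N-1$. So (R1) bounds the mean of the right side at the same exponential rate as in (3).

Reflection in the hyperplane through $u(x)$ orthogonal to $e_1$ fixes both $u(x)$ and $(u_1(x),\hat u(x))$. It reverses the signs of $\partial_1V_x$ and $\partial_1V_x^<$ at these points, and it preserves the transverse derivatives. Hence $T$ and the $\partial_1V_x(u(x))$ are jointly independent of $\mathcal K_\perp$ and of the transverse gradient.

By stationarity, their joint law does not depend on $u_1$. Integrating over the nonzero modes of $u_1$ in the Kac–Rice formula therefore leaves only the conditioning

$$
\sum_x\partial_1V_x(u(x))=nf\sqrt N .
$$

Under it, $T$ is Gaussian with variance at most $n\sigma^2p$ and mean

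$$
f\sqrt N\sum_x\int_{\lambda\le1/z}e^{-\lambda|u_\perp(x)-\hat u(x)|^2/N}\,\nu(d\lambda)\ge\frac{nf\sqrt N\,p}e\ge2T_0 ,
$$

by (16) and Jensen's inequality. So the condition $T\le T_0$ reduces the bound (3) by a factor $e^{-Nn\vartheta}$.

Both classes of minima thus have mean at most $\exp[Nn(\Sigma-\varphi-\frac34\ell^{-d})]$ for large $L$ and $N$. Markov's inequality gives the stated bound with $c=\ell^{-d}/2$. Taking $f_0=f_c^{\rm st}/2$ shows that $f_c<f_c^{\rm st}$. ∎
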